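# Anomalous $WW\gamma$ Couplings in $b\to s\gamma$ to All Orders in $\alpha_s$ at Large $\beta_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the contribution of the anomalous $W$ couplings $\Delta\kappa$ and $\lambda$ to the $b\to s\gamma$ dipole coefficient to all orders in $\alpha_s$ in the large-$\beta_0$ limit, with exact dependence on $m_t/M_W$. No cutoff is needed. The result contains the complete two-loop term and the light-flavor term at three loops, both of which we give in closed form. The corrections raise the sensitivity to $\Delta\kappa$ by 9% and lower that to $\lambda$ by 13%. Present data on the inclusive decay give $\Delta\kappa+0.27\lambda=-0.013\pm0.059$.

---

The Standard Model (SM) fixes the magnetic dipole and electric quadrupole moments of the $W$. Departures from these values are described by two CP-conserving parameters, $\Delta\kappa$ and $\lambda$ [1], which can be sought in gauge boson production or in loop processes. Loop bounds usually depend on a cutoff. The decay $b\to s\gamma$ is an exception, because the divergence is independent of the internal quark mass and is removed by the GIM mechanism.

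The one-loop amplitude was obtained by Chia and by Peterson [2]. Rizzo [3] combined it with QCD evolution and the CLEO and UA2 data to bound both couplings together, and a related analysis appeared in [4]. Bobeth and Haisch [5] later recalculated the amplitude and updated the bounds, and it is now part of the one-loop matching of the SM effective field theory [6]. All the published calculations known to us stop at one loop for the anomalous terms. By contrast, the SM matching is known to three loops [7], and the SM rate to 4% [8].

In this paper we sum the QCD corrections of order $\alpha_s^n n_f^{\,n-1}$ to the anomalous terms for every $n\ge1$, where $n_f$ is the number of light flavors. The main result is Eq. (20), with the functions of Eq. (18). We use the established large-$n_f$ technique [9–11], including the customary replacement of $-2n_f/3$ by $\beta_0=11-2n_f/3$. The $n_f^{\,n-1}$ coefficients are exact. Beyond two loops, the replacement is only an estimate of the other color structures, which we have not calculated.

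We begin with the inclusive branching fraction for $E_\gamma>1.6$ GeV. The latest prediction and the measured average are [8]

$$
B\times10^4=(3.54\pm0.14)-8.51\,\Delta C_7,\qquad B^{\rm exp}\times10^4=3.49\pm0.19 . \tag{1}
$$

Here $\Delta C_7$ is the shift, at $\mu=160$ GeV, in the coefficient of $O_7=(e/16\pi^2)\,m_b\,\bar s\sigma^{\mu\nu}P_Rb\,F_{\mu\nu}$. The anomalous interaction is

$$
{\cal L}=-ie\Big[\Delta\kappa\,W^+_\mu W^-_\nu F^{\mu\nu}+\frac{\lambda}{M_W^2}W^+_{\mu\nu}W^{-\nu\rho}F_\rho{}^{\mu}\Big], \tag{2}
$$

so that the magnetic moment is $e(2+\Delta\kappa+\lambda)/2M_W$. With $C_F=4/3$ and $\beta=\beta_0\alpha_s/4\pi$ we write

$$
\Delta C_7=\Delta\kappa A_1+\lambda A_2,\qquad A_i=A_i^{(0)}+C_F\frac{\alpha_s}{4\pi}\sum_{n\ge1}\beta^{\,n-1}A_i^{(n)} . \tag{3}
$$

We work to lowest order in the electroweak couplings and use the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$. We set $m_t=1$ and define $x=1/y=m_t^2/M_W^2$ and $D=x\,d/dx$.

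Gluons couple only to the quark line, so the $W$ line can be treated once for all orders. Both vertices in Eq. (2) already contain $F_{\mu\nu}$, and operators with a derivative on $F_{\mu\nu}$ vanish at dimension six for a real photon. We may therefore take $F_{\mu\nu}$ constant.

Let $k$ be the $W$ momentum, and put $z=-k^2$, $P=1+z$ and $n=k/\sqrt{k^2}$. Split $F=X^T+X^L$, where $X^L_{\mu\nu}=n_\mu n^\rho F_{\rho\nu}-n_\nu n^\rho F_{\rho\mu}$. The vertex is then proportional to $\Delta\kappa F+\lambda k^2X^T/M_W^2$. The unitary-gauge propagator equals $1/(k^2-M_W^2)$ on transverse states and $-1/M_W^2$ on longitudinal ones. Since $X^T$ joins two transverse states and $X^L$ joins one of each kind,

$$
\Delta C_7=\frac14\int_0^\infty z\,dz\left[\frac{\Delta\kappa\,y-\lambda z}{(z+y)^2}\,\bar K_T(z)+\frac{\Delta\kappa}{z+y}\,\bar K_L(z)\right]. \tag{4}
$$

The kernels $K_{T,L}$ describe the quark line contracted with $X^{T,L}$. A bar denotes the GIM subtraction of the same kernel with a massless internal quark. The factor $1/4$ is common to all orders in $\alpha_s$, and we take it from the known one-loop $A_1$.

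To find the kernels we expand the quark line to first order in $m_b$ and in the external momentum $p$, with $m_s=0$. All loops in the effective theory are then scaleless. Write $\hat v=\gamma\cdot v$ and $\hat X=X_{\mu\nu}\gamma^\mu\gamma^\nu$. In any dimension only $\hat p\hat F$, $\hat F\hat p$ and $m_b\hat F$ can appear, so there are no evanescent operators. We reduce these structures with $\bar s\hat p=0$ and $\hat p\,b=m_bb$.

Define $\Gamma(v)=X_{\mu\nu}\gamma^\mu\hat v\gamma^\nu=-\frac12\{\hat X,\hat v\}$, and let $\tau=1$ for $T$ and $\tau=0$ for $L$. Since $\hat X^{T,L}=\frac12(\hat F\pm\hat n\hat F\hat n)$, averaging over the direction of $k$ gives

$$
\Gamma(p)\to1,\qquad (n\cdot p)\,\Gamma(n)\to\tau/2,\qquad m_b\hat X\to-2 , \tag{5}
$$

in units of $-\frac14m_b\,\bar s\hat FP_Rb$. We define $K$ as minus the quark line in these units. A line $\Gamma(k+p)f((k+p)^2)$ thus has $K=-f-\tau z\,df/dz$. Without gluons $f=-1/P$, so that $K_L=1/P$ and $K_T=(zK_L)'$.

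This suggests defining $K_R=K_T-(zK_L)'$ and $I_{L,R}=\int_0^\infty z\,dz\,\bar K_{L,R}/(z+y)$. An integration by parts turns Eq. (4) into

$$
4A_1=(1-D^2)I_L+DI_R,\qquad 4A_2=(1-D)(DI_L-I_R). \tag{6}
$$

Put $t=1/(x-1)$ and $\Lambda=\ln x$. At lowest order $I_L=-(1+t)\Lambda$ and $I_R=0$, and hence

$$
A_1^{(0)}=-\tfrac12t(1+t)-\tfrac14(1-3t^2-2t^3)\Lambda,\qquad
A_2^{(0)}=-\tfrac14(1+t)(1+2t)+\tfrac12t(1+t)^2\Lambda . \tag{7}
$$

These equal $f_7^\kappa$ and $-f_7^\lambda$ of [5]. The sign of $A_2$ follows from Eq. (2) and agrees with [3]. The logarithmic term of $A_2$ printed in [3] lacks a factor of 2, which is needed for regularity at $x=1$.

We now add one gluon. A chain of light-quark bubbles is represented by raising the gluon denominator to the power $1+u$ [9–11]. For $u\ne0$ we may work in four dimensions, defining the integrals by continuation in $u$. The longitudinal part of the gluon propagator leaves only scaleless integrals and terms that vanish by the external Dirac equations. We therefore use the Feynman-gauge numerator. The factor $C_F(\alpha_s/4\pi)\mu^{2u}$ is omitted until Eq. (20).

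There are four graphs: a gluon joining $b$ to $s$ (the box), two vertex corrections, and the top self-energy. In the first three we give the internal light quark momentum $l$ and the gluon momentum $p-l$, and we put $r=k+l$ and $k'=k+p$. Expanding the gluon propagator in $p$ produces the factor $1+2(1+u)\,l\cdot p/l^2$.

The box numerator is $\gamma^\alpha\hat l\,\Gamma(r)(\hat l+m_b)\gamma_\alpha$. Its $m_b$ term drops out, because $\gamma^\alpha\cdots\gamma_\alpha$ annihilates the two-$\gamma$ part and the four-$\gamma$ part vanishes once $l$ is projected on $k$. What remains is $2\hat l\,\Gamma(r)\hat l$.

The numerator of the correction at the $b$ vertex is

$$
X_{\mu\nu}\gamma^\mu\big[-2\hat k'\hat l\gamma^\nu\hat r+4l^\nu+m_b(4\hat k\,r^\nu-2\gamma^\nu)\big].
$$

In the terms without $m_b$, the mirror graph cancels the one-$\gamma$ part and doubles the three-$\gamma$ part. The latter is

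$$
N=2\big[(k'\!\cdot l)\Gamma(r)+(l\cdot r)\Gamma(k')-(k'\!\cdot r)\Gamma(l)\big]-4\,(X_{\mu\nu}r^\nu\gamma^\mu)\wedge\hat k'\wedge\hat l , \tag{8}
$$

where $\wedge$ is the antisymmetrized product. Let $N_0$ and $N_1$ be its terms of order zero and one in $p$. After the denominators are expanded, they enter as $N_1+2N_0[(1+u)\,l\cdot p/l^2+k\cdot p/P]$.

Let $c$ be the cosine of the angle between $l$ and $k$. We average over the components of $l$ transverse to $k$ with $l_\perp^\alpha l_\perp^\beta\to\frac13l^2(1-c^2)g_\perp^{\alpha\beta}$. For the last term of Eq. (8) we also need $2X_{\mu\nu}n^\nu\gamma^\mu\wedge\hat n=(1-\tau)\hat X$; the corresponding sum over the three transverse directions is $(1+\tau)\hat X$. With Eq. (5) this gives

$$
\begin{array}{c|c|c}
 & T & L\\ \hline
(l\cdot p)\,\hat l\,\Gamma(r)\hat l/l^4 & \frac16(1+2c^2)+k\cdot l/(2l^2) & \frac13(1-c^2)\\
N_1 & 2k\cdot l+\frac23l^2(1+2c^2) & \frac43l^2(1-c^2)\\
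(k\cdot p)N_0 & k^2\big[k\cdot l+\frac13l^2(1+2c^2)\big] & 0\\
(l\cdot p)N_0 & \frac13l^2\big[k^2(4c^2-1)+(1+2c^2)\,k\cdot l\big] & \frac23l^2(1-c^2)\,k\cdot l
\end{array} \tag{9}
$$

From here on the momenta are Euclidean, with $w=k\cdot l$ and

$$
\langle g\rangle=\int\frac{d^4l}{\pi^2}\frac{g}{(l^2)^{2+u}\,[1+(k+l)^2]} .
$$

The box, the two vertices without $m_b$, and the $m_b$ term contribute

$$
\begin{aligned}
K_L^{\rm box}&=\tfrac43(1+u)\langle1-c^2\rangle,\qquad K_T^{\rm box}=(1+u)\big\langle\tfrac23(1+2c^2)+2w/l^2\big\rangle,\\
K_L^{v}&=\frac{8}{3P}\big\langle(1-c^2)[l^2+(1+u)w]\big\rangle,\\
K_T^{v}&=\frac4{P^2}\big\langle w+\tfrac13l^2(1+2c^2)\big\rangle+\frac{4(1+u)}{3P}\big\langle z(4c^2-1)+w(1+2c^2)\big\rangle,\\
K_L^{m}&=-\frac4P\langle P+w\rangle,\qquad K_T^{m}=-\frac4P\langle1\rangle .
\end{aligned} \tag{10}
$$

The self-energy is $\hat k\Sigma_V+\Sigma_S$, with $\Sigma_V=-2\langle l^2(1+w/z)\rangle$ and $\Sigma_S=4\langle l^2\rangle$. It changes $f$ by $[(1-z)\Sigma_V+2\Sigma_S]/P^2$.

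To evaluate these integrals we use the Chebyshev polynomials $U_1=2c$, $U_2=4c^2-1$ and $U_3=8c^3-4c$. One Feynman parameter gives

$$
\int\frac{d^4l}{\pi^2}\frac{(l^2/z)^{j/2}\,U_j(c)}{(l^2)^a[1+(k+l)^2]}=\frac{(-1)^j(j+1)}{a-1}\int_0^1ds\,\frac{s^{a-1}(1-s)^{1-a+j}}{(1+sz)^{a-1}} . \tag{11}
$$

Every case reduces to the single function $\phi=\frac12\Gamma(u)\Gamma(1-u)\,{}_2F_1(u,1+u;3;-z)$. With $\theta=z\,d/dz$, define $J=(\theta+2)\phi$, $V=(\theta+1+u)\phi$ and $\chi=(\theta+u)V$. The hypergeometric equation implies

$$
\chi=-J',\qquad P\chi=(1+u)J-(2-u)V,\qquad P(\theta+2)\chi=u\big[(1+u)J-2z\chi\big]. \tag{12}
$$

Comparing power series in $z$ with Eq. (11), we find

$$
\begin{gathered}
\langle l^2\rangle=J,\qquad \langle l^2(1+w/z)\rangle=V,\qquad \langle w\rangle=\frac{\theta J}{1+u},\qquad \langle1\rangle=-\frac{(\theta+2)\chi}{u(1+u)},\\
\langle w/l^2\rangle=-\frac{\theta(\theta+2)\chi}{u(1+u)(2+u)},\qquad \langle U_2\rangle=-\frac{3\theta\chi}{(1+u)(2+u)},\\
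\langle l^2U_2\rangle=-\frac{3(1-u)\theta\phi}{1+u},\qquad \big\langle\sqrt{zl^2}\,U_3\big\rangle=-\frac{4(1-u)\theta(\theta-1)\phi}{(1+u)(2+u)} .
\end{gathered} \tag{13}
$$

The individual graphs become

$$
\begin{aligned}
K_L^{\rm box}&=-\frac{2[(2-u)V+2\chi]}{(2+u)P}, & K_T^{\rm box}&=(zK_L^{\rm box})',\\
K_L^v&=\frac4P\Big[\frac{V}{1+u}+\frac{\theta V}{2+u}\Big], & K_T^v&=\frac4P\Big[\frac{(\theta+1)V}{(1+u)P}+\frac{\theta(\theta+1)V}{2+u}\Big],\\
K_L^m&=\frac4P\Big[J-\frac{z\chi}{1+u}\Big], & K_T^m&=\frac4{P^2}\Big[J-\frac{2z\chi}{1+u}\Big],\\
K_L^\Sigma&=-\frac{2V}{P}-\frac{4(2J-V)}{P^2}, & K_T^\Sigma&=(zK_L^\Sigma)' .
\end{aligned} \tag{14}
$$

Adding them and using Eq. (12), we obtain

$$
K_L=\frac{4[2(1-u)V+\chi]}{(1+u)P}-\frac{4(2J-V)}{P^2},\qquad
K_R=\frac{4z\,[u(5-u^2)V+(2u^2+3u-3)\chi]}{(1+u)(2+u)P^2}. \tag{15}
$$

The massless kernels are the leading large-$z$ terms, for which $J=(2-u)V=z^{-u}/[u(1-u)]$. The subtracted kernels therefore fall as $z^{-2-u}\ln z$ at large $z$, and grow no faster than $z^{-1-u}$ at small $z$. Equation (4) converges for $|{\rm Re}\,u|<1$, so the GIM mechanism removes the cutoff from every term in Eq. (3).

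We have checked Eq. (15) in four ways.

($a$) As $u\to0$, $J\to1/u$, $V\to1/(2u)$ and $\chi$ is finite. Thus $K_R$ is finite and $K_L\to(4/P-6/P^2)/u$. This is the pole required by the one-loop anomalous dimensions of $O_7$ and $m_t$.

($b$) For a massless internal quark, the Ward identity relates $K_L$ to the product of a vector and a scalar current. In that product the box does not contribute. The self-energy, scalar vertex and vector vertex give $-2V$, $4J/(1+u)$ and $2(1-u)V/(1+u)$. Their sum, $8(1-u)V/(1+u)$, equals $zK_L$ in this limit.

($c$) Routing $p$ through the quark lines instead of the gluon gives different integrands for the vertex graphs, but the same $K^v_T$ and $K^v_L$.

($d$) At zeroth order in $p$, the same massless graphs give the correction to the Gross–Llewellyn Smith sum rule. We find
$$
-\frac{2J}{2+u}+\frac{4(1-u)V}{1+u}-2V=-\frac{4(3+u)\,z^{-u}}{(1-u^2)(4-u^2)},
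$$
in agreement with Broadhurst and Kataev [12].

The remaining integral over $z$ can also be done for arbitrary $u$. We take $0<u<1$, where the massive and massless parts converge separately, and continue the result afterwards. With $\eta=1-y$ we expand $1/(z+y)=\sum_{n\ge0}\eta^n/P^{n+1}$, which is valid for $x>1/2$. The moments needed are

$$
j_n=\int_0^\infty\!\frac{zJ\,dz}{P^{n+2}},\quad v_n=\int_0^\infty\!\frac{zV\,dz}{P^{n+2}},\quad e_n=\int_0^\infty\!\frac{z\chi\,dz}{P^{n+1}} .
$$

Multiplying the three relations in Eq. (12) by $z^2/P^{n+2}$, $z/P^{n+2}$ and $z/P^{n+2}$, respectively, and integrating gives

$$
e_n-e_{n+1}=(n+2)j_{n+1}-nj_n=\frac{u(1+u)\,j_n}{n+1+2u},\qquad (2-u)v_n=(1+u)j_n-e_n . \tag{16}
$$

At large $n$ we have $n^2j_n\to J(0)=\pi/\sin\pi u$ and $e_n\to0$. These conditions fix the solution uniquely, and it can be verified by substitution:

$$
\begin{gathered}
j_n=\frac{\nu\rho_n}{u},\qquad e_n=\nu(\rho_n-\sigma_n),\qquad v_n=\frac{\nu(\rho_n+u\sigma_n)}{u(2-u)},\qquad \nu=\frac{\pi u}{(1-u)\sin\pi u},\\
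\rho_n=\frac{g_n}{n+u}-\frac{g_n}{n+1},\qquad \sigma_n=\frac{1-g_n}{u^2}-\frac{g_n}{n+1},\qquad g_n=\frac{\Gamma(n+1+u)^2}{n!\,\Gamma(n+1+2u)} .
\end{gathered} \tag{17}
$$

By Eq. (15), the coefficients of $\eta^n$ in the massive parts of $I_L$ and $I_R$ are

$$
\frac{4[2(1-u)v_n+e_{n+1}]}{1+u}-8j_{n+1}+4v_{n+1},\qquad
\frac{4[u(5-u^2)(v_n-v_{n+1})+(2u^2+3u-3)(e_{n+1}-e_{n+2})]}{(1+u)(2+u)} .
$$

The massless parts follow from $\int_0^\infty dz\,z^{-u}/(z+y)=\pi x^u/\sin\pi u$, and they combine with the $v_0$ terms. Define

$$
E=\frac{x^u-1}{u}+(1+u)g_0,\qquad S_1=\sum_{n\ge1}\rho_n\eta^{n-1},\qquad S_2=\sum_{n\ge1}\sigma_n\eta^{n-1}.
$$

Then

$$
\begin{aligned}
I_L(u)&=\frac{4\nu}{u(1+u)(2-u)}\Big\{-2(1-u)E+\big[2(1-u)\eta-3+u+u^2\big]S_1+u\big[2(1-u)\eta-1+2u\big]S_2\Big\},\\
I_R(u)&=\frac{4\nu}{(1+u)(2+u)}\Big\{-\frac{5-u^2}{2-u}\big[E+y(S_1+uS_2)\big]+\frac{2u^2+3u-3}{\eta}\big[\rho_1-\sigma_1-y(S_1-S_2)\big]\Big\}.
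\end{aligned} \tag{18}
$$

We denote by $B_1(u)$ and $B_2(u)$ the functions obtained by inserting Eq. (18) on the right-hand sides of Eq. (6) and dividing by 4.

To renormalize, we use the following result of [9], stated as Eqs. (1.11)–(1.15) of [11]. In $4-2\epsilon$ dimensions the bare bubble chains sum to $\beta_0^{-1}\sum_{n\ge1}n^{-1}{\cal F}(\epsilon,n\epsilon)[\beta/(\epsilon+\beta)]^n$. If ${\cal F}$ is regular at the origin, the poles in $\epsilon$ and the function ${\cal F}(\epsilon,0)$ determine each other. Minimal subtraction leaves

$$
\frac1{\beta_0}\int_{-\beta}^0\frac{d\epsilon}{\epsilon}\big[{\cal F}(\epsilon,0)-{\cal F}(0,0)\big]+\frac1{\beta_0}\int_0^\infty\frac{du}{u}\,e^{-u/\beta}\big[{\cal F}(0,u)-{\cal F}(0,0)\big].
$$

In our case ${\cal F}$ is regular, since the gluon integral has only a simple pole at $u=0$ and the subtracted $W$ integral converges. Moreover ${\cal F}(0,u)=C_F\,u\,(e^{5/3}\mu^2/m_t^2)^uB_i(u)$.

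The poles in $\epsilon$ must be canceled by the renormalization of $O_7$ and $m_t$. At large $\beta_0$, the logarithmic derivatives of the running mass and of the tensor current with respect to $\ln\mu^2$ are $-C_F(\alpha_s/4\pi)G(\beta)$ times $3+2\beta$ and $1+2\beta$, respectively [10, 11], where

$$
G(b)=\frac{\Gamma(4+2b)}{3\,\Gamma(2+b)^2\,\Gamma(3+b)\,\Gamma(1-b)} .
$$

It follows that ${\cal F}(-b,0)=C_F\gamma(b)A_i^{(0)}$, with

$$
\begin{aligned}
\gamma(b)&=G(b)\big[4(1+b)+2(3+2b)D\big]\equiv\sum_n\gamma_nb^n\\
&=4+6D+b\big(\tfrac{14}3+5D\big)-b^2\big(\tfrac{11}3+\tfrac{35}6D\big)+\dots
\end{aligned} \tag{19}
$$

The one-loop amplitude is finite and also multiplies the counterterms, so its own $\epsilon$ dependence drops out. We arrive at

$$
\boxed{\;A_i(\mu)=A_i^{(0)}+\frac{C_F}{\beta_0}\left\{\int_0^\beta\! db\,\frac{\gamma_0-\gamma(b)}{b}A_i^{(0)}+\int_0^\infty\! du\,e^{-u/\beta}\left[\Big(\frac{e^{5/3}\mu^2}{m_t^2}\Big)^{u}B_i(u)-\frac{\gamma_0A_i^{(0)}}{u}\right]\right\}\;} \tag{20}
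$$

up to terms of order $1/\beta_0^2$, with $m_t$ and $\alpha_s$ evaluated at $\mu$. The second integral is understood as the generating function of the perturbation series. Its integrand is analytic for $|{\rm Re}\,u|<1$, so the ambiguity in summing the series is at most of order $\Lambda_{\rm QCD}^2/M_W^2$, up to logarithms.

We now set $\mu=m_t$. If $u\,e^{5u/3}B_i(u)=\sum_nh_nu^n$, then $A_i^{(n)}=(n-1)!\,h_n-\gamma_nA_i^{(0)}/n$. Write ${\rm Li}_k$ for ${\rm Li}_k(1-1/x)$, and let $H=\int_1^x{\rm Li}_2(1-1/x')\,dx'/x'$. In terms of Hurwitz zeta functions,

$$
g_n=1-u^2\zeta(2,n+1)+2u^3\zeta(3,n+1)+\dots,\qquad \sum_{n\ge0}\zeta(k,n+1)\eta^n=x(\zeta_k-{\rm Li}_k).
$$

To the orders needed, these give $\rho_1-\sigma_1=2-\zeta_2+u(2\zeta_3-3)$ and

$$
\begin{aligned}
E&=1+\Lambda+u\big(1+\tfrac12\Lambda^2\big)+u^2\big(\tfrac16\Lambda^3-\zeta_2\big),\\
S_1&=(1+t)\big\{1-t\Lambda-u\,{\rm Li}_2+u^2\big[2{\rm Li}_3-\zeta_2+t(\zeta_2\Lambda-H)\big]\big\},\\
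S_2&=x\big[\zeta_2-(1+t){\rm Li}_2\big]+(1+t)\big[1-(1+t)\Lambda\big]-2ux\big[\zeta_3-(1+t){\rm Li}_3\big].
\end{aligned} \tag{21}
$$

The operators in Eq. (6) commute with $\gamma(b)$, so we may renormalize $I_L$ and $I_R$ first. Their first two corrections are

$$
\begin{aligned}
I_L^{(1)}={}&-2\Lambda^2+2(x-2)\zeta_2-2(x-2-4t){\rm Li}_2-2(1-3t-4t^2)\Lambda-8(1+t),\\
I_R^{(1)}={}&6(1+t)^2{\rm Li}_2-(5-6t-11t^2)\Lambda-17(1+t),\\
I_L^{(2)}={}&-\tfrac23\Lambda^3-\tfrac73\Lambda^2-4\zeta_2\Lambda+4(x-2-4t){\rm Li}_3-4(x-2)\zeta_3+2t(1+3t)H\\
&-\tfrac13(13x-20-34t){\rm Li}_2+\tfrac13(13x-14)\zeta_2-\big(\tfrac{205}{18}-\tfrac{229}{36}t-\tfrac{71}4t^2\big)\Lambda-\tfrac{71}4(1+t),\\
I_R^{(2)}={}&-\tfrac52\Lambda^2-5\zeta_2-12(1+t)^2{\rm Li}_3+(6+6t-5t^2){\rm Li}_2-\tfrac13(25-18t-43t^2)\Lambda+\tfrac83(1+t).
\end{aligned} \tag{22}
$$

We apply Eq. (6) using $Dt=-t(1+t)$, $D\,{\rm Li}_2=t\Lambda$, $D\,{\rm Li}_3=t\,{\rm Li}_2$ and $DH={\rm Li}_2$. The complete two-loop terms are

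$$
\begin{aligned}
A_1^{(1)}={}&(1-3t-12t^2-7t^3){\rm Li}_2-\tfrac12\Lambda^2-\zeta_2+(t-8t^2-21t^3-12t^4)\Lambda-\tfrac74+\tfrac{33}4t+22t^2+12t^3,\\
A_2^{(1)}={}&-\tfrac12(1+t)^2(3+14t){\rm Li}_2+\tfrac14(1-12t-65t^2-100t^3-48t^4)\Lambda+4+18t+26t^2+12t^3,
\end{aligned} \tag{23}
$$

and the three-loop terms are

$$
\begin{aligned}
4A_1^{(2)}={}&-8(1-3t-12t^2-7t^3){\rm Li}_3-4t^2(6+16t+9t^2)H-\tfrac23\Lambda^3-\tfrac73\Lambda^2-4\zeta_2\Lambda\\
&+8\zeta_3-\tfrac{14}3\zeta_2+\big(\tfrac83-22t-78t^2-\tfrac{146}3t^3\big){\rm Li}_2\\
&-\big(\tfrac{145}{18}-\tfrac83t+\tfrac{188}3t^2+\tfrac{1619}9t^3+\tfrac{213}2t^4\big)\Lambda-\tfrac{205}{12}+\tfrac{247}{18}t+\tfrac{4943}{36}t^2+\tfrac{213}2t^3,\\[4pt]
4A_2^{(2)}={}&4(1+t)^2(3+14t){\rm Li}_3-4t(1+11t+19t^2+9t^3)H+\tfrac12\Lambda^2+\zeta_2\\
&-\big(6+\tfrac{158}3t+\tfrac{283}3t^2+\tfrac{146}3t^3\big){\rm Li}_2\\
&+\big(\tfrac83-\tfrac{247}{18}t-\tfrac{2255}{18}t^2-\tfrac{3877}{18}t^3-\tfrac{213}2t^4\big)\Lambda-\tfrac{241}{18}+\tfrac{635}{12}t+\tfrac{6221}{36}t^2+\tfrac{213}2t^3 .
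\end{aligned} \tag{24}
$$

As further checks, all four functions are regular at $x=1$, and all vanish as $x\to0$, as the GIM mechanism requires.

For the numerical values we take $m_t(m_t)=162.7$ GeV, so that $x=4.1$, together with $\alpha_s(m_t)=0.1085$ and $n_f=5$. Then $\Lambda=1.410987$, ${\rm Li}_2=0.989794$, ${\rm Li}_3=0.852394$ and $H=0.788518$. The table lists the coefficients and the size of each term relative to the one-loop result. The last row comes from expanding the series in Eq. (18) one order further in $u$.

| Loops | $A_1^{(n)}$ | Relative size | $A_2^{(n)}$ | Relative size |
|---|---|---|---|---|
| 1 ($n=0$) | $-0.4323$ | | $-0.1459$ | |
| 2 ($n=1$) | $-2.371$ | $+6.3\%$ | $+1.642$ | $-13.0\%$ |
| 3 ($n=2$) | $-11.57$ | $+2.0\%$ | $-0.259$ | $+0.1\%$ |
| 4 ($n=3$) | $\approx-33$ | $+0.4\%$ | $\approx+8$ | $-0.3\%$ |

The two couplings are corrected in opposite directions, so no common choice of matching scale in the one-loop formula could reproduce the result. At one loop, changing that scale by a factor of two shifts $A_1$ and $A_2$ by about 11% and 9%. We estimate the remaining QCD uncertainty at 2%, the size of the larger three-loop term.

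Evolving the short distance to 160 GeV gives $\Delta C_7=-0.469\,\Delta\kappa-0.127\,\lambda$. Adding the errors in Eq. (1) in quadrature gives $\Delta C_7=0.006\pm0.028$, and therefore

$$
\Delta\kappa+0.27\,\lambda=-0.013\pm0.059 . \tag{25}
$$

Equation (1) is linear in $\Delta C_7$, so this is the band that contains the SM point; we do not consider the distant solution with the opposite sign of $C_7$. One-loop matching with the same input would give $\Delta\kappa+0.34\lambda=-0.014\pm0.064$. The corrections thus change the slope of the band by 20% and narrow it along $\Delta\kappa$. They also show that the one-loop limit on $\lambda$ alone is too strong: its error rises from 0.19 to 0.22.

LHC data on $W\gamma$ production restrict $|\lambda|$ to below $10^{-2}$ [13]. Combined with Eq. (25), this gives $-0.13<\Delta\kappa<0.10$ at 95% C.L. For comparison, the fit in [5] to $B\to X_s\gamma$, $B_s\to\mu^+\mu^-$ and $Z\to b\bar b$ gave $\Delta\kappa=0.00\pm0.16$. Only a small part of that difference comes from the new matching; the input and the fit also differ. Equation (25) remains weaker than direct measurements, such as the LEP result $\Delta\kappa=-0.018\pm0.042$ [14]. The advance made here is in the precision of the theoretical prediction.

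Several further steps are possible. ($i$) The three-loop terms without light-quark loops would test the large-$\beta_0$ estimate and complete the matching to the order known in the SM. ($ii$) Since Eq. (15) holds at each $W$ virtuality, couplings that depend on that virtuality can be inserted directly in Eq. (4). ($iii$) Higher-order electroweak corrections are not covered by our convergence argument, and they can reintroduce logarithms of the new-physics scale. ($iv$) The experimental error is now the largest one in Eq. (25), so a better measurement of the inclusive rate would tighten the bound directly.

To summarize, we have obtained the $\Delta\kappa$ and $\lambda$ contributions to $b\to s\gamma$ at every order in $\alpha_s$ in the large-$\beta_0$ limit, for arbitrary $m_t/M_W$ in the kernels and with closed forms through three loops. They are cutoff independent at each of these orders. The corrections rotate the allowed band in the $\Delta\kappa$–$\lambda$ plane and reduce the estimated QCD matching uncertainty from about 10% to about 2%.
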